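\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Every Enriques surface is a Fano visitor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bounded derived category of every complex Enriques surface is a semiorthogonal component of the derived category of a smooth Fano variety. When the K3 cover has Picard number at most~$14$, the Fano variety can be chosen to be a fourfold with diagonal Hodge diamond.
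\end{abstract}

\maketitle

A smooth projective variety $Y$ over $\CC$ is a \emph{Fano visitor} if there is a fully faithful exact functor $\bD(Y)\to\bD(X)$ of bounded derived categories of coherent sheaves, where $X$ is a smooth Fano variety, called a \emph{host} of $Y$. The image is then a semiorthogonal component. Bondal asked whether every $Y$ has a host. The answer is positive, for instance, for complete intersections in projective space~\cite{KKLL} and for many K3 surfaces of Picard number one~\cite{A}.

Enriques surfaces are a natural test, since their Grothendieck groups have torsion. For a \emph{general} Enriques surface, Kiem and Lee~\cite{KL} found an orbifold host, Kuznetsov~\cite{Ku} found a smooth six-dimensional host with diagonal Hodge diamond, and Tufo~\cite{T} lowered the dimension to four. Kuznetsov also gave a four-dimensional host for Reye congruences. These constructions need an ample class of small degree. On a special Enriques surface such a class may be only nef, and then the varieties they produce are singular.

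In this note we remove the generality assumption: \emph{every Enriques surface is a Fano visitor} (Theorem~\ref{theorem:all}).

We use two constructions. The first is Tufo's fourfold. We show that it exists whenever the surface has an elliptic fibration whose fibers have at most three components, in particular whenever the K3 cover has Picard number at most~$14$ (Theorem~\ref{theorem:fourfold}). The second handles all the other surfaces. We show that they are birational to abelian covers of $\PP^2$ or $\PP^1\times\PP^1$ from a short list, and we build hosts for these covers inside toric varieties. These hosts have large, though uniformly bounded, dimension, and we do not claim that their Hodge diamonds are diagonal.

\bigskip

We start with lattices. For standard facts on Enriques surfaces see~\cite{BHPV,CDL}. Let $S$ be an Enriques surface, $\pi\colon\tS\to S$ its K3 cover, and $\tau$ the covering involution. The lattice $N=\Num(S)$ is even and unimodular of signature $(1,9)$, and $\pi^*N$ is the invariant part of $\Pic(\tS)$. A \emph{root} is a vector of square $-2$. The space $V=N/2N$ carries the quadratic form $v^2/2$, and $\mathrm{O}(N)\to\mathrm{O}(V)$ is surjective. A primitive nef isotropic class is the class of the half-fibers of an elliptic fibration. Such a fibration has two double fibers, of types $\mathrm{I}_m$ with $m\ge0$, and the Euler numbers of its fibers add up to~$12$. We put
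\begin{equation*}
n=\text{the largest number of components of a half-fiber on $S$.}
\end{equation*}

Call $\rho\in\Pic(\tS)$ \emph{split} if $\rho^2=-2$ and $\rho\cdot\tau\rho=0$. Following Nikulin~\cite{N}, let $\Delta\subset V$ be the set of classes of the roots $\pi_*\rho$ with $\rho$ split. It contains the classes of all smooth rational curves. If $\rho_0$ is split and $r\in N$ is a root congruent to $\pi_*\rho_0$ modulo~$2$, then
\begin{equation}\label{eq:lift}
\rho=\rho_0+\pi^*\tfrac{r-\pi_*\rho_0}{2}\quad\text{is split,}\qquad \pi_*\rho=r,\qquad \rho-\tau\rho=\rho_0-\tau\rho_0.
\end{equation}
Let $W$ be the group generated by the products of reflections $s_\rho s_{\tau\rho}$ with $\rho$ split. It commutes with $\tau$, acts on $N$ through the reflections in the roots $\pi_*\rho$, and preserves $\Delta$. Every class in the closure of the positive cone of $N$ is $W$-conjugate to a nef class.

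Every nonzero isotropic $h\in V$ is the class of a primitive isotropic $F\in N$. We have $F^\perp/F\cong E_8$, and the roots of this lattice, up to sign, correspond to the non-isotropic vectors of $h^\perp/h$. So each root has two \emph{lifts} to $V$, and both are classes of roots of $F^\perp$. Let $\Phi_F\subset E_8$ be the set of roots with a lift in $\Delta$.

Acting by $\pm W$ we may assume that $F$ is nef. Then $\Phi_F$ is the sum of the root systems of the reducible fibers. \emph{A root of a simple fiber has one lift in $\Delta$, and a root of a double fiber has two.} Indeed, by~\eqref{eq:lift} these lifts come from split classes orthogonal to $\pi^*F$, and modulo $\pi^*F$ such a class is supported on one fiber of $\tS$. It remains to note that $\pi_*\pi^*F=2F$, that the preimage of a simple fiber consists of two copies of it, and that the preimage of a half-fiber of type $\mathrm{I}_m$ is a cycle of $2m$ curves on which $\tau$ acts by a half-turn.

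\begin{lemma}\label{lemma:dm}
If $N$ contains a root system $D_m$ with $m\ge3$, where $D_3=A_3$, and the classes of its roots lie in $\Delta$, then $n\ge m$. In particular, $n\ge m$ if the root system of a simple fiber contains $D_m$.
\end{lemma}

\begin{proof}
Write the roots as $\pm e_i\pm e_j$, and let $h$ be the class of $2e_1$, which is also the class of each $2e_i$. Vectors of square $-2$ or $-4$ are not divisible by~$2$ in $N$. Hence $h\ne0$, and the $\binom m2$ vectors $e_i-e_j$ with $i<j$ are distinct in $h^\perp/h$. Both lifts $e_i\pm e_j$ of each of them lie in $\Delta$. If $F$ has class $h$, they lie in one irreducible component of $\Phi_F$, which therefore belongs to a double fiber. This fiber has at least $m$ components.
\end{proof}

\begin{lemma}\label{lemma:h}
For each primitive isotropic $F$ and each subsystem $A_8\subset F^\perp/F$ there is a class $H$ in the positive cone with $H^2=4$, $H\equiv F\bmod 2$ and $H^\perp\cong D_9$, such that the roots of $H^\perp$, up to sign, map bijectively to the lifts of the roots of $A_8$.
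\end{lemma}

\begin{proof}
The lattice $N$ is obtained by gluing $\ZZ H$, with $H^2=4$, to $D_9$ along the vector $\frac14H+\frac12(e_1+\dots+e_9)$. Thus $H\equiv2e_1\bmod 2$, and the roots $e_i\pm e_j$ give the two lifts of the roots $e_i-e_j$ of a system $A_8$. By Witt's theorem and the conjugacy of all subsystems $A_8\subset E_8$, the group $\mathrm{O}(V)$, hence also $\mathrm{O}(N)$, is transitive on pairs $(h,A_8)$.
\end{proof}

A subsystem $A_8$ spans the kernel of a homomorphism $E_8\to\ZZ/3$. On a subsystem $A_{m-1}$ with roots $\varepsilon_i-\varepsilon_j$ this homomorphism amounts to a coloring of the $m$ indices with three colors, and $\varepsilon_i-\varepsilon_j\in A_8$ exactly when $i$ and $j$ have the same color. Call the coloring \emph{balanced} if the sizes of the three color classes differ by at most one.

\begin{lemma}\label{lemma:colors}
Let $\Phi\subset E_8$ be a subsystem with all components of type $A$. Assume that $\Phi$ has a component $A_k$ with $2\le k\le5$, or that $\Phi=kA_1$ with $k\le6$. Then there is a subsystem $A_8$ that gives a balanced coloring on every component of $\Phi$.
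\end{lemma}

\begin{proof}
We use the classification of subsystems of $E_8$~\cite{D}. The orthogonal complements of $A_2$, $A_3$, $A_4$, $A_5$ are $E_6$, $D_5$, $A_4$, $A_2+A_1$. A subsystem of $E_6$ with components of type $A$ lies in $3A_2$ or $A_5+A_1$, and one of $D_5$ lies in $A_4$ or $A_3+2A_1$. A system $kA_1$ with $k\le6$ lies in $2A_3+2A_1$. So $\Phi$ lies in one of the four systems listed below, each of which is unique up to conjugacy.

Realize $E_8$ as $\kappa^\perp/\kappa$ in the lattice with orthogonal basis $\ell,e_1,\dots,e_9$, where $\ell^2=1$, $e_i^2=-1$ and $\kappa=3\ell-\sum e_i$. Put $[ij]=e_i-e_j$ and $[ijk]=\ell-e_i-e_j-e_k$. The coefficient of $\ell$ modulo~$3$ defines a system $A_8$. Here are simple roots of the four systems, with components separated by semicolons:
\begin{align*}
4A_2&:\quad [123],[456];\quad [147],[258];\quad [159],[267];\quad [168],[249],\\
A_5+A_2+A_1&:\quad [12],[139],[34],[357],[56];\quad [127],[348];\quad [789],\\
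2A_3+2A_1&:\quad [156],[12],[178];\quad [357],[34],[368];\quad [589];\quad [679],\\
2A_4&:\quad [156],[12],[139],[34];\quad [345],[56],[579],[78].
\end{align*}
All these colorings are balanced. The subsystem $\Phi$ corresponds to a partition of the indices of each component. List the indices part by part. Using the Weyl group of the component, we can make the colors repeat cyclically along the list. Then the coloring of each part is balanced.
\end{proof}

The following model goes back to Cossec and Verra, see~\cite{L}. We include the proof because we also need its first assertion.

\begin{lemma}\label{lemma:model}
Let $H$ be nef with $H^2=4$ and $H^\perp\cong D_9$. Then no isotropic $E\in\Pic(\tS)$ has $0<E\cdot\pi^*H\le3$. The system $|\pi^*H|$ contracts the $(-2)$-curves orthogonal to $\pi^*H$ and maps $\tS$ birationally onto a complete intersection with Du Val singularities
\begin{equation}\label{eq:quadrics}
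q_k(x_1,x_2,x_3)=q'_k(y_1,y_2,y_3),\qquad k=1,2,3,
\end{equation}
of three quadrics in $\PP^5$, on which $\tau$ acts freely by $(x,y)\mapsto(-x,y)$.
\end{lemma}

\begin{proof}
No isotropic class in $N$ has degree~$1$ with respect to $H$, as otherwise $H^\perp$ would contain $E_8$. Given $E$ as in the statement, put $D=\pi_*E$. Then $D\cdot H\le3$ and $D^2=E\cdot\tau E\ge0$, so $D^2\in\{0,2\}$ by the Hodge index theorem. If $D^2=0$, then $E=\tau E$ is the pullback of an isotropic class of degree~$1$. If $D^2=2$, then $D\cdot H=3$ and $H-D$ is isotropic of degree~$1$. Both cases are impossible.

Since $\pi^*H$ is also primitive, Saint-Donat's theorems~\cite{SD} show that $|\pi^*H|$ is the stated contraction onto an intersection of three quadrics. The $x_i$ and $y_i$ are bases of sections of the two line bundles on $S$ of class $H$. Their $12$ invariant quadratic monomials lie in the $9$-dimensional space $H^0(S,2H)$, so all three quadrics are invariant. The action is free because the preimage of an $ADE$ configuration on $S$ consists of two disjoint copies of it.
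\end{proof}

We write $\oS$ for the quotient of~\eqref{eq:quadrics} by $\tau$. As the action is free, neither the conics $q_k$ nor the conics $q'_k$ have a common point.

\bigskip

The first construction applies when $H$ is ample. Then $S=\oS$ is the locus in $\PP^2\times\PP^2$ where the $2\times3$ matrix with rows $q(x)$ and $q'(y)$ has rank one. Following~\cite{T}, put
\begin{equation*}
M=\Bl_S(\PP^2\times\PP^2)=\Big\{\textstyle\sum w_kq_k(x)=\sum w_kq'_k(y)=0\Big\}\subset\PP^2\times\PP^2\times\PP^2.
\end{equation*}

\begin{theorem}\label{theorem:fourfold}
Assume that $S$ has an elliptic fibration whose fibers have at most three components. This holds if $\tS$ has Picard number at most~$14$. Then $H$ can be chosen ample, and $M$ is a smooth Fano fourfold with diagonal Hodge diamond, whose derived category has a semiorthogonal decomposition into $\bD(S)$ and nine exceptional bundles.
\end{theorem}

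\begin{proof}
Let $F$ be a half-fiber of the fibration. The components of $\Phi_F$ are $A_1$ and $A_2$, and there are at most six of them by the count of Euler numbers. Lemma~\ref{lemma:colors} gives a system $A_8$ disjoint from $\Phi_F$. For the class $H$ of Lemma~\ref{lemma:h}, no root of $H^\perp$ has class in $\Delta$. Hence the nef $W$-conjugate of $H$ is ample. The rest is as in~\cite{T}: by adjunction $\omega_M^{-1}=\cO(1,1,1)$, and the decomposition and the Hodge numbers come from the blowup formulas.

Now let the Picard number be at most~$14$. The anti-invariant classes $\rho-\tau\rho$, with $\rho$ split, have square $-4$ and even products. So they span a lattice $R(2)$, where $R$ is a root lattice of rank at most~$4$. Since $\rho-\tau\rho\equiv\pi^*\pi_*\rho\bmod2$, there is a homomorphism $\xi\colon R\to V$, compatible with the forms modulo~$2$, such that $\Delta$ lies in the image of the roots.

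If $R$ has a component $R_0$ of rank at least~$3$, take a root $r\in R_0$ and a non-isotropic vector $v\in\xi(R_0)^\perp$, and put $h=\xi(r)+v$. Such a $v$ exists because $\dim\xi(R_0)^\perp\ge6$. Otherwise let $h$ be any nonzero isotropic vector. For $R_0=A_3,A_4,D_4$ the roots having even product with $r$ form $2A_1$, $A_2+A_1$, $4A_1$. Thus the roots of $R$ that map to $h^\perp$ form a system with components $A_1$ and $A_2$ only. So $\Phi_F$ contains no $A_3$ when $F$ has class $h$.
\end{proof}

\bigskip

The second construction takes place in toric varieties. It combines two known devices. One is the idea of~\cite{KKLL} to enlarge the ambient space and cut it back by the Cayley trick. The other is the wedge construction, which replaces each Cox coordinate by a vector~\cite{E,CP}. We will use a separate Cayley trick for each coordinate.

Let $T$ be a smooth projective toric variety with Cox coordinates $z_1,\dots,z_s$ and invariant divisors $D_1,\dots,D_s$. For $1\le a\le r$, let $\cM_a$ be a set of monomials of one degree $L_a$ with no common zero on $T$, and let $f_a$ be a linear combination of them. Consider pairs $(t,I)$ with $t\in T$, $I\subset\{1,\dots,s\}$ and $z_i(t)\ne0$ for all $i\in I$. Say that a monomial \emph{involves $I$} if it is divisible by some $z_i$ with $i\in I$. Call $f_a$ \emph{frozen} at $(t,I)$ if all monomials of $\cM_a$ that involve $I$ vanish at $t$. We impose the following condition.

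\begin{itemize}
\item[$(*)$] Whenever all the equations frozen at $(t,I)$ vanish at $t$, there is an orbit closure $O\ni t$ with two properties. For each frozen $f_a$, the monomials of $\cM_a$ involving $I$ vanish identically on $O$. The restrictions of the frozen $f_a$ to $O$ have independent differentials at~$t$.
\end{itemize}

For $I=\varnothing$ it implies that $Y=\{f_1=\dots=f_r=0\}$ is smooth of codimension $r$.

\begin{lemma}\label{lemma:toric}
If $(*)$ holds, each connected component of $Y$ has a host of dimension bounded in terms of $T$ and the $L_a$.
\end{lemma}

\begin{proof}
Some ample divisor on $T$ is a combination of the $D_i$ with positive coefficients. So we can choose $k_i\ge2$ such that $\sum k_iD_i-\sum L_a$ is ample. Add new coordinates $u_i=(u_{i1},\dots,u_{ik_i})$ of degree $D_i$. Let $\hat T$ be the quotient, by the same torus as for $T$, of the set of points where the indices $i$ with $(z_i,u_i)=0$ span a cone of the fan of $T$. This is a smooth projective toric variety, and ample classes on $T$ define ample classes on $\hat T$.

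Let $\hat f_a$ be $f_a$ plus a general combination of \emph{new} monomials, obtained from those of $\cM_a$ by replacing one or more factors $z_i$ by variables $u_{ij}$. We claim that for every $J$ the equations $\hat f_a$ are transversal on $\hat T_J=\{u_i=0,\ i\in J\}$.

Let $\hat t\in\hat T_J$ be a common zero and put $I=\{i\mid u_i(\hat t)\ne0\}$. Define $t\in T$ by $z_i(t)=1$ for $i\in I$ and $z_i(t)=z_i(\hat t)$ otherwise. Then $f_a$ is frozen at $(t,I)$ exactly when all the new monomials of $\hat f_a$ vanish at $\hat t$, and in this case $f_a(t)=0$. Take $O$ from $(*)$. Let $\hat O\subset\hat T_J$ be given by the equations of $O$ and by $u_i=0$ for $i\notin I$. For frozen $f_a$, the restriction $\hat f_a|_{\hat O}$ is the same polynomial as $f_a|_O$, and it does not depend on the $z_i$ with $i\in I$. Hence these $\hat f_a$ have independent differentials on $\hat T_J$ at $\hat t$, whatever their new coefficients are. Each of the other equations has a new monomial that does not vanish at $\hat t$. We apply Bertini's theorem to them on the open part of the zero locus of the frozen equations where these two properties hold. There are finitely many choices of $J$ and of the frozen set, so the claim follows.

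For $0\le j\le s$ put
\begin{equation*}
X_j=\big\{\hat f_1=\dots=\hat f_r=0,\quad \langle u_i,v_i\rangle=0\ \ (i\le j),\quad u_i=0\ \ (i>j)\big\}\subset\hat T\times\prod_{i\le j}\PP^{k_i-1},
\end{equation*}
where $v_i$ are the coordinates on $\PP^{k_i-1}$. Let $X'_j$ be defined like $X_{j-1}$, but without the equations $u_j=0$. All these varieties are smooth of the expected dimension. Indeed, where $u_i\ne0$, the equation $\langle u_i,v_i\rangle$ has nonzero derivative along $v_i$, which occurs in no other equation. Where $u_i=0$, its differential is a nonzero combination of the $du_{il}$, and the claim applies.

Now $X_{j-1}\subset X'_j$ is the zero locus of a regular section of $\cO(D_j)^{\oplus k_j}$, and $X_j\subset X'_j\times\PP^{k_j-1}$ is the associated hypersurface. In this situation $\bD(X_{j-1})$ embeds fully faithfully into $\bD(X_j)$ by~\cite[Proposition~2.10]{O}. So $\bD(Y)=\bD(X_0)$ embeds into $\bD(X_s)$. Finally, if $H_i$ is the hyperplane class of $\PP^{k_i-1}$, then
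\begin{equation*}
-K_{X_s}=\Big(\sum k_iD_i-\sum L_a\Big)+\sum(k_i-1)H_i
\end{equation*}
is ample. The derived category of a connected component of $Y$ is indecomposable, so it lands in that of one component of $X_s$.
\end{proof}

Every smooth projective surface birational to $S$ is an iterated blowup of $S$, so its derived category contains $\bD(S)$. It therefore suffices to apply Lemma~\ref{lemma:toric} to any birational model of $S$.

As in~\cite{Kh}, call a system of Laurent polynomials \emph{nondegenerate} if, for every weight and every subsystem, the initial forms have independent differentials at their common zeros in the torus. This property is preserved by pullback along isogenies of tori. It implies $(*)$ when the fan of $T$ refines the normal fans of the Newton polytopes and $\cM_a$ is the set of monomials of $f_a$: take for $O$ the closure of the orbit of $t$.

Some of our models are degenerate, because auxiliary coordinate divisors may meet the branch curves badly. The next lemma lets us ignore such divisors.

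Let $B$ be a projective toric variety with torus $\TT$. Let $\Sigma\subset B$ be an integral surface meeting $\TT$, cut out by $\dim B-2$ sections $h_j$ of one ample line bundle. Let $g_1,g_2,g_3$ be a nondegenerate system on $\TT$, and let $\fa(g_k)$ be the fractional ideal generated by the monomials of $g_k$. Assume that for every $y\in\Sigma$ the smallest invariant affine open set $U\ni y$ is a toric product $\Af^m\times U'$ with the following properties, where $\TT'$ is the torus of $U'$.
\begin{itemize}
\item[(a)] After each $g_k$ is divided by the square of a suitable monomial, the ideals $\fa(g_k)|_U$ are pulled back from $U'$.
\item[(b)] Regard the $h_j$ as regular functions on $U$, and let $w$ be any weight in the relative interior of the cone of $U'$. The weight zero parts of the $h_j$, together with the initial forms of any subset of the $g_k$ normalized as in~(a), have independent differentials at each common zero in $\Af^m\times\TT'$ whose limit under $w$ is $y$.
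\end{itemize}

\begin{lemma}\label{lemma:cover}
If moreover $\CC(S)=\CC(\Sigma)\big(\sqrt{g_1/g_3},\sqrt{g_2/g_3}\big)$, then $S$ is a Fano visitor.
\end{lemma}

\begin{proof}
Multiply $\TT$ by the three-dimensional torus with homogeneous coordinates $x_1,x_2,x_3,e$ of degrees $1,1,1,2$, and put $f_k=x_k^2-eg_k$. The zero set of the $h_j$ and $f_k$ has a component birational to $S$. An initial form of $f_k$ either contains $x_k$, which occurs in no other equation, or is $-e$ times an initial form of $g_k$. Only forms of the second kind can enter a linear relation between differentials.

Let $T_0$ be the toric variety of the Minkowski sum of the polytope of our ample line bundle and the Newton polytopes of the $f_k$. Let $T\to T_0$ be its functorial projective resolution, which commutes with smooth morphisms~\cite[Theorem~3.36]{Ko}. Thus $T$ is toric, with a morphism $p\colon T\to B$. For $\cM_a$ we take the monomials of $f_k$ in the case of $f_k$, and all monomial sections of the ample line bundle in the case of $h_j$. Let us check $(*)$ at $(t,I)$.

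The $h_j$ are either all frozen or all not frozen. In the second case we take for $O$ the closure of the orbit of $t$ and use the nondegeneracy of the $g_k$.

In the first case $y=p(t)\in\Sigma$. Multiplying the $x_k$ by monomials, we may assume that the $g_k$ are normalized as in~(a). Then the part of $T_0$ over $U$ is the product of $\Af^m$ and a toric variety over $U'$. By functoriality $p^{-1}(U)=\Af^m\times T'$, and on this set each $L_a$ is pulled back from $T'$. Write $t=(0,t')$, and let $O$ be the closure of the product of $\Af^m$ and the orbit of $t'$. The differentials of the frozen equations are independent on $O$ by~(b).

It remains to show that if a monomial $\mu\in\cM_a$ of a frozen equation is not identically zero on $O$, then it does not vanish along $D_i$ for $i\in I$. Since the $h_j$ are frozen and their line bundle is ample, the ray of $D_i$ projects into the cone of $U$. So $D_i$ meets $p^{-1}(U)$, and as $t\notin D_i$, it is pulled back from $T'$ there. Write $\mu=\mu'\mu''$, where $\mu'$ is a section on $T'$ with $\mu'(t')\ne0$, and $\mu''$ is a monomial on $\Af^m$. By~(a), or by global generation in the case of $h_j$, we have $\mu'=\mu_0\nu$ with $\mu_0\in\cM_a$ and $\nu$ a regular monomial on $U$. Both factors are nonzero at $t$. Hence $\nu$ is a unit on $U$, and $\mu_0$ does not involve $I$ because the equation is frozen. So none of $\mu_0,\nu,\mu''$ vanishes along $D_i$, as required.
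\end{proof}

\bigskip

We apply this to bidouble covers of the plane branched along three conics, a known source of Enriques surfaces (see, for instance,~\cite{GP}). A \emph{tacnode} will mean a point where exactly two smooth branches meet with multiplicity two.

\begin{lemma}\label{lemma:conics}
Let $C_1,C_2,C_3$ be reduced conics with no common point, and let
\begin{equation*}
\CC(S)=\CC(\PP^2)\big(\sqrt{C_1/C_3},\sqrt{C_2/C_3}\big).
\end{equation*}
Then $S$ is a Fano visitor in each of the following cases.
\begin{itemize}
\item[(i)] All three conics are singular, and their singular points are distinct.
\item[(ii)] The singularities of $C_1\cup C_2\cup C_3$ are nodes and at most two tacnodes.
\item[(iii)] The conics are smooth, each pair has exactly one tacnode and is transversal elsewhere, and no smooth conic is tangent to the $C_k$ at all three tacnodes.
\end{itemize}
\end{lemma}

\begin{proof}
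(i) The six lines embed the plane into $\PP^5$, and $S$ is birational to a component of its preimage under an isogeny of tori. So it suffices to find a nondegenerate basis of the linear relations between the lines.

The lines are distinct, no four are concurrent, and three concurrent ones always include both lines of some conic. Each concurrent triple gives a trinomial relation. There are at most three trinomials, and any two share at most one variable. If there are three, the singular point of each $C_k$ lies on a line of another conic $C_{j(k)}$. The map $j$ has no cycle of length two, since otherwise two of the lines would coincide. So $j$ is a cyclic permutation, and each trinomial has a variable that the others lack. Thus the trinomials are always independent. Complete them to a basis by general relations.

Suppose that some initial forms of these equations are minimally linearly dependent and have a common zero in the torus. Each has at least two terms. By minimality they all have the same weight, so they are the restrictions of the equations to one set $K$ of variables. If there are two forms, they are proportional. This is impossible for two trinomials. It is also impossible if one equation is general, because the space of relations restricts surjectively to any two variables. If there are three forms, they span a plane and have a zero in the torus, so $|K|\ge3$. The dependence gives a relation between at most three lines, all outside $K$. This relation is one of our trinomials and it restricts to zero on $K$, a contradiction.

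(ii) We treat at the same time case~(iii) with collinear tacnodes. For each tacnode $p$, let $t_p$ be the tangent line and let $m_p$ be another line through $p$. If a smooth conic contains two tacnodes $p$ and $p'$, we require $m_p=m_{p'}$. This is possible since all the tacnodes are collinear. Up to constant coefficients, write each conic as follows:
\begin{equation*}
\begin{array}{ll}
ll'&\text{if it is singular,}\\
m_p^2+t_pt_{p'}&\text{if it is smooth with two tacnodes $p,p'$,}\\
m_p^2+t_pa+t_pa'&\text{if it is smooth with one tacnode $p$,}\\
a^2+a'^2+a''^2&\text{if it is smooth with no tacnode.}
\end{array}
\end{equation*}
In the third row $a$ is a general linear form. Use all these linear forms as coordinates of an embedding $\Sigma=\PP^2\subset B=\PP^d$. Here $t_p$ is identified with $l$ or $l'$ if it is a component of a conic, and the forms $a,a',a''$ of different conics count as different coordinates. Let $g_k$ be the polynomials above, divided by the square of a coordinate.

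The system $g_k$ is nondegenerate. In the last two rows, an initial form is a monomial or contains a variable that occurs in no other $g_k$. If two polynomials of the second row occur in case~(ii), they are non-proportional combinations of the same two monomials and have no common zero in the torus. In case~(iii) the three characters $t_pt_{p'}/m_p^2$ are independent.

Given $y\in\Sigma$, call a coordinate \emph{essential} if it is a component of a conic and vanishes at $y$, or if $y$ is a tacnode and the coordinate is $t_y$ or $m_y$. Let the other coordinates vanishing at $y$ be the coordinates on $\Af^m$. For a smooth conic, the ideal $\fa(g_k)|_U$ is $(t_y,m_y^2)$ if $y$ is a tacnode on this conic, and is trivial otherwise. For a singular conic it is generated by a monomial in the essential coordinates. This gives~(a).

If $y$ is not a tacnode, (b) holds because the union of the conics has normal crossings at $y$. If $y$ is a tacnode, the plane is transversal to $\{t_y=m_y=0\}$. The only initial forms that can vanish over $y$ restrict there to $t_y+cm_y^2$, up to a unit. Such a form has nonzero derivative along $t_y$, and two tangent conics give different constants $c$. This gives~(b), and Lemma~\ref{lemma:cover} applies.

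(iii) It remains to treat non-collinear tacnodes. For $\{i,j,k\}=\{1,2,3\}$, let $p_k$ be the tacnode of $C_i\cup C_j$, let $t_k$ be the tangent line at $p_k$, and let $m_k$ be the line $p_ip_j$. Then $C_k=m_k^2+\gamma_kt_it_j$ after scaling. Each $t_k$ is a combination of $m_i$ and $m_j$ with nonzero coefficients. Multiplying these expressions, we get
\begin{equation*}
t_1t_2t_3=c_0m_1m_2m_3+\textstyle\sum c_kt_km_k^2,\qquad c_1c_2c_3\ne0.
\end{equation*}
The cubics $X_0=m_1m_2m_3$, $X_k=t_km_k^2$ and $X_4=t_1t_2t_3$ therefore map the plane to the hyperplane section $\Sigma=\{X_4=c_0X_0+\sum c_kX_k\}$ of the toric threefold
\begin{equation*}
B=\{X_0^2X_4=X_1X_2X_3\}\subset\PP^4.
\end{equation*}
The surface $\Sigma$ is the anticanonical model of the blowup of the plane at the three points $p_k$ and the three directions $t_k$. No line passes through three of these six points, and by assumption no smooth conic passes through all six. So the only singularities of $\Sigma$ are three nodes, which lie on the three singular lines $\{X_0=X_i=X_j=0\}$ of $B$. The strict transforms of the conics avoid the nodes and have normal crossings.

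Put $g_k=C_k/m_k^2=1+\gamma_k\chi_k$, where $\chi_k=X_iX_j/X_0^2$. The characters $\chi_k$ are independent, so this system is nondegenerate. We have
\begin{equation*}
\operatorname{div}\chi_k=P_i+P_j-2Q_k,\qquad P_i=\{X_i=X_4=0\},\quad Q_k=\{X_k=X_0=0\},
\end{equation*}
and $Q_k$ meets $P_i\cup P_j$ only in torus fixed points outside $\Sigma$.

At a smooth point $y\in\Sigma$ we take $U'$ to be a torus. The ideal $\fa(g_k)|_U=\cO_U(2Q_k)$ is generated by the square of a monomial, which gives~(a). The normalized $g_k$ are local equations of the strict transforms of the conics, which gives~(b).

At the node over $p_k$ we take $m=0$, so that~(a) is vacuous. The cone of $U$ is spanned by the rays of $Q_i$ and $Q_j$, and the hyperplane is transversal to the singular line. The initial forms of $g_i$ and $g_j$ are monomials, and $g_k$ is a unit at the node since $p_k\notin C_k$. So~(b) holds, and Lemma~\ref{lemma:cover} applies again.
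\end{proof}

\bigskip

Such covers arise as soon as $S$ has a half-fiber with at least three components.

\begin{lemma}\label{lemma:three}
Let $F$ be a half-fiber of type $\mathrm{I}_n$ with $n\ge3$. Choose $A_8\subset F^\perp/F$ so that the coloring of the corresponding component $A_{n-1}\subset\Phi_F$ uses all three colors. Let $H$ be the nef $W$-conjugate of the class from Lemma~\textup{\ref{lemma:h}}. Then, possibly after exchanging $x$ and $y$, the equations~\eqref{eq:quadrics} can be written as
\begin{equation*}
x_k^2=C_k(y),\qquad k=1,2,3,
\end{equation*}
where the conic $C_k$ is singular if the $k$-th color is used more than once.
\end{lemma}

\begin{proof}
Let $\Gamma_j$, $j\in\ZZ/2n$, be the components of $\pi^{-1}(F)$ in cyclic order. Before moving $H$ by $W$, put
\begin{equation*}
E_i=\pi^*\tfrac{H-F}{2}+\Gamma_{i+1}+\dots+\Gamma_{i+n},\qquad 1\le i\le n.
\end{equation*}
Then $E_i+\tau E_i=\pi^*H$, $E_i^2=0$ and $E_i\cdot\pi^*H=4$. For $i<j$ we have
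\begin{equation*}
E_i-E_j=\rho-\tau\rho,\qquad E_i-\tau E_j=\rho'-\tau\rho',
\end{equation*}
where $\rho=\Gamma_{i+1}+\dots+\Gamma_j$ and $\rho'=\Gamma_{j+1}+\dots+\Gamma_{i+n}$ are split, and $\pi_*\rho$ and $\pi_*\rho'$ give the two lifts of $\varepsilon_i-\varepsilon_j$. Now apply to all these classes an element of $W$ that makes $H$ nef.

Let $\Lambda\subset\Pic(\tS)$ be spanned by the contracted curves. Reflections in these curves take $E_i$ to a class $G_i$ that is nonnegative on them, and $E_i-G_i$ is effective or zero. The class $G_i$ is nef and primitive, for otherwise one more reflection, or division, would give an isotropic class excluded by Lemma~\ref{lemma:model}. So $|G_i|$ is an elliptic pencil.

Suppose that $i$ and $j$ have different colors. We have an orthogonal sum $\Lambda=\Lambda_0\oplus\tau\Lambda_0$, where $\pi_*$ maps $\Lambda_0$ isometrically into $H^\perp$. If $\rho-\tau\rho$ were in $\Lambda$, it would equal $\lambda-\tau\lambda$ for a root $\lambda\in\Lambda_0$. Then $\pi_*\rho\equiv\pi_*\lambda\bmod2$, contrary to Lemma~\ref{lemma:h}. The same applies to $\rho'$. Hence $G_i$ is neither $G_j$ nor $\tau G_j$.

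Suppose that $i$ and $j$ have the same color. By~\eqref{eq:lift} we may replace $\rho$ and $\rho'$ by split classes orthogonal to $\pi^*H$. Then $\pi_*\rho$ and $\pi_*\rho'$ have the form $\pm(e_a-e_b)$ and $\pm(e_a+e_b)$, so they are orthogonal. Also
\begin{equation*}
E_i-\tau E_i=(\rho-\tau\rho)+(\rho'-\tau\rho')
\end{equation*}
has square $-8$. It follows that $\rho,\tau\rho,\rho',\tau\rho'$ are pairwise orthogonal roots of $\Lambda$. The product of the four reflections takes $E_i$ to $\tau E_i$, so $G_i=\tau G_i$.

Let $s,s'$ be sections of $\cO(E_i)$ that define the pencil $|G_i|$, and let a bar denote pullback by $\tau$. The norm of $\cO(E_i)$ is a line bundle on $S$ of class $H$. It does not depend on $i$, since $\rho-\tau\rho$ has trivial norm. Let $y$ be the coordinates given by its sections. Then $s\bar s$, $s'\bar s'$ and $s\bar s'+s'\bar s$ are linear forms in $y$, while $s\bar s'-s'\bar s$ is a linear form in $x$. The last form is nonzero, because either $\tau$ moves the pencil, or the pencil comes from an elliptic fibration on $S$ and $\tau$ acts nontrivially on its base. The identity
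\begin{equation*}
(s\bar s'-s'\bar s)^2=(s\bar s'+s'\bar s)^2-4(s\bar s)(s'\bar s')
\end{equation*}
is a quadric of the net~\eqref{eq:quadrics}. Its rulings cut out the pencils $|G_i|$ and $|\tau G_i|$, and its rank is~$3$ if they coincide and~$4$ otherwise.

So the three colors give three distinct members of the net whose $x$-parts are squares. The conics $q_k$ have no common point, so they are linearly independent and these three squares are pairwise non-proportional. Hence the squares are independent and span the $q_k$. Again because there is no common point, they are squares of independent linear forms.
\end{proof}

Two configurations of fibers need a different model.

\begin{lemma}\label{lemma:isotrivial}
Assume that $n\le5$, and that some elliptic fibration on $S$ has either a half-fiber of type $\mathrm{I}_4$ and a simple fiber whose root system contains $D_4$, or two half-fibers of type $\mathrm{I}_5$. Then $S$ is a Fano visitor.
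\end{lemma}

\begin{proof}
Call $a_0,\dots,a_3\in\Delta$ a \emph{star} if they are linearly independent and pair modulo~$2$ like the simple roots of $D_4$, with $a_0$ in the center. The radical of their span is the totally isotropic plane spanned by $a_1+a_2$ and $a_1+a_3$. Three consecutive components $R_1,R_2,R_3$ of a half-fiber $F$ with at least four components give a star $(R_2,R_1,R_3,R_1+F)$, whose radical is spanned by $F$ and $R_1+R_3$. A subsystem $D_4$ of a simple fiber gives a star whose span does not contain $F$.

Thus in both cases we have two orthogonal stars. Their radicals are different: in the second case this holds because $2A_4$ has odd index in $E_8$. Choose in each radical a vector not lying in the other, and let $F'$ be a primitive isotropic lift of their sum. Its class is orthogonal to both stars and lies in the span of neither. So $\Phi_{F'}$ contains $2D_4$. By Lemma~\ref{lemma:dm} it does not contain $D_6$, so it equals $2D_4$. Hence $S$ has an elliptic fibration with two fibers of type $\mathrm{I}_0^*$. By the count of Euler numbers, all its other fibers have smooth support.

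This fibration is isotrivial, so $S$ is birational to a diagonal quotient $(E\times C)/G$, where $E$ is an elliptic curve, $G$ is finite and acts faithfully on both factors, and $C/G=\PP^1$ is the base~\cite{Se}. The group $G$ is generated by four local monodromies with product~$1$. Two of them act on $E$ by translations of order two, and the other two are of the form $x\mapsto a-x$. So $G$ is generated by three commuting involutions, and $E/G=\PP^1$.

Therefore $\CC(S)$ is obtained from $\CC(E/G\times C/G)=\CC(u,v)$ by adjoining square roots of monomials in $u_i=u-\alpha_i$ and $v_j=v-\beta_j$, where $\alpha_i$ and $\beta_j$ are the branch points. The system $u_i-u_1=\alpha_1-\alpha_i$, $v_j-v_1=\beta_1-\beta_j$ is nondegenerate. Its pullback along an isogeny has a component birational to $S$, and Lemma~\ref{lemma:toric} applies.
\end{proof}

\bigskip

Now we can put the two constructions together.

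\begin{theorem}\label{theorem:all}
For every complex Enriques surface $S$ there is a smooth Fano variety $X$ with a semiorthogonal decomposition
\begin{equation*}
\bD(X)=\langle\bD(S),{}^\perp\bD(S)\rangle.
\end{equation*}
The dimension of $X$ is bounded independently of $S$.
\end{theorem}

\begin{proof}
If $n\le2$, then by Lemma~\ref{lemma:dm} no fiber has a root system containing $A_3$, and Theorem~\ref{theorem:fourfold} applies. So let $n\ge3$, take a half-fiber $F$ of type $\mathrm{I}_n$, and write $\Phi_F=A_{n-1}+\Phi'$.

In any model given by Lemma~\ref{lemma:three}, the conics are reduced, they have no common point, and $\CC(S)$ is the field in Lemma~\ref{lemma:conics}. The singularities of $\oS$ can be read off from the equations $x_k^2=C_k(y)$:
\begin{itemize}
\item a singular point of one conic that lies on no other conic gives two points of type $A_1$;
\item a contact of order $m\ge2$ between two conics that are smooth at the point gives one point of type $A_{m-1}$;
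\item a singular point of one conic that lies on another gives a singularity worse than $A_1$, which is not even a hypersurface singularity if both conics are singular there.
\end{itemize}

If $n\ge6$, apply Lemma~\ref{lemma:colors} to a subsystem $A_5\subset A_{n-1}$. Each color is used at least twice, so all three conics are singular. Their singular points are distinct because $\oS$ has Du Val singularities. We conclude by Lemma~\ref{lemma:conics}(i).

Let $3\le n\le5$, and assume that Lemma~\ref{lemma:isotrivial} does not apply. Then all components of $\Phi'$ are of type $A$. For $n=3$ this follows from Lemma~\ref{lemma:dm}, for $n=4$ from our assumption, and for $n=5$ from $\Phi'\subset A_4$. Choose $A_8$ by Lemma~\ref{lemma:colors}. Each component $A_{m-1}$ of $\Phi_F$ has $m\le6$ and meets $A_8$ in $\max(m-3,0)$ pairwise orthogonal pairs of opposite roots.

The curves contracted by $S\to\oS$ give distinct lifts of these roots lying in $\Delta$. So $\oS$ has only singularities of type $A_1$, and there are at most $2(n-3)+t$ of them. Here $t$ is the sum of $\max(m-3,0)$ over the components of $\Phi'$, a component from a double fiber being counted twice. By Lemma~\ref{lemma:three} at least $n-3$ conics are singular. Hence the singularities of $C_1\cup C_2\cup C_3$ are nodes and at most $t$ tacnodes.

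Recall that half-fibers have at most $n$ components. If $n=5$, then $\Phi'\subset A_4$ and the other half-fiber has at most four components, so $t\le2$. If $n=4$, then $\Phi'$ lies in $A_4$ or $A_3+2A_1$, so again $t\le2$. If $n=3$, then $\Phi'$ lies in $3A_2$ or $A_5+A_1$, and only simple fibers contribute, so $t\le3$. If there are at most two tacnodes, we conclude by Lemma~\ref{lemma:conics}(ii).

In the remaining case $n=3$, there are three tacnodes, and the conics are smooth. The three contracted curves lift three different roots of $A_8$, so no two of them have sum congruent to $H$ modulo~$2$. Let us check the hypotheses of Lemma~\ref{lemma:conics}(iii).

Suppose that two conics, say $C_1$ and $C_2$, were tangent at two points. After scaling we would have $(x_1+x_2)(x_1-x_2)=m(y)^2$ for a linear form $m$. The divisor of $x_1+x_2$ on $S$ would be the sum of the two corresponding contracted curves and twice another divisor, which we have just excluded. So each pair of conics has exactly one tacnode.

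Suppose that a smooth conic $K$ were tangent to the $C_k$ at all three tacnodes. Then $C_k|_K=m_k^2$, where $m_k$ is an equation of the line through the two tacnodes on $C_k$. The smooth rational curve $\{K=0,\ x_k=m_k\}$ is disjoint from its image under $\tau$, and it passes through one singular point over each tacnode. It gives a smooth rational curve on $S$ meeting each of the three contracted curves once. This is a configuration of type $D_4$, so $n\ge4$ by Lemma~\ref{lemma:dm}, a contradiction. Thus Lemma~\ref{lemma:conics}(iii) applies.

Finally, only finitely many sets of monomials occur in the presentations we have used. So finitely many toric varieties $T$ and classes $L_a$ suffice, and Lemma~\ref{lemma:toric} bounds $\dim X$.
\end{proof}

\begin{remark}
As observed in~\cite{Ku}, the $2$-torsion in $K_0(S)$ passes to every host, so none of these Fano varieties has a full exceptional collection. The argument at the end of~\cite{T}, which uses only this torsion and the Hodge numbers, shows that a host has dimension at least four. So the dimension in Theorem~\ref{theorem:fourfold} is the smallest possible, and that theorem covers all Enriques surfaces outside a locus of codimension at least five in moduli.

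Its hypothesis on the fibration is also necessary for $H$ to be ample, because every $A_3\subset E_8$ meets every $A_8$. The hypothesis fails, for example, for Kond\=o's surfaces of types I and II~\cite{Kon}. We do not know whether every surface for which it fails has a host of dimension four, or a host with diagonal Hodge diamond.
\end{remark}

\begin{thebibliography}{KKLL}

\bibitem[A]{A} A.~Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CP]{CP} S.~Choi, H.~Park, \emph{Wedge operations and torus symmetries}, Tohoku Math. J. \textbf{68} (2016), 91--138.

\bibitem[CDL]{CDL} F.~Cossec, I.~Dolgachev, C.~Liedtke, \emph{Enriques surfaces I}, Springer, 2025.

\bibitem[D]{D} E.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sb. \textbf{30} (1952), 349--462.

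\bibitem[E]{E} G.~Ewald, \emph{Spherical complexes and nonprojective toric varieties}, Discrete Comput. Geom. \textbf{1} (1986), 115--122.

\bibitem[GP]{GP} A.~Garbagnati, M.~Penegini, \emph{Hodge structures of K3 type of bidouble covers of rational surfaces}, arXiv:2212.11566.

\bibitem[Kh]{Kh} A.~Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem[KKLL]{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee, K.-S.~Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. \textbf{311} (2017), 649--661.

\bibitem[KL]{KL} Y.-H.~Kiem, K.-S.~Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton Univ. Press, 2007.

\bibitem[Kon]{Kon} S.~Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. \textbf{12} (1986), 191--282.

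\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces into derived categories of Fano varieties}, arXiv:1802.03762.

\bibitem[L]{L} C.~Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces}, arXiv:1007.0787.

\bibitem[N]{N} V.~Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. \textbf{30} (1984), 282--285.

\bibitem[O]{O} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006), 1827--1840.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Se]{Se} F.~Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. \textbf{171} (1996), 63--81.

\bibitem[T]{T} F.~Tufo, \emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

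\end{thebibliography}

\end{document}
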